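# Order by disorder and the one-third plateau in the classical triangular antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a magnetic field $h$, the classical antiferromagnet on the triangular lattice has degenerate ground states that no symmetry relates. It has been predicted since the mid-1980s that thermal fluctuations choose among them, break translation invariance, and create a plateau at one third of the saturated magnetization. We prove these predictions for the $O(n)$ model with any $n\ge2$, which covers XY and Heisenberg spins. For every $h\in(0,9)$ and small enough temperature $T$, we establish three-sublattice long-range order and identify the selected states: Y for $h<3$, up-up-down for $h=3$, and V for $h>3$. We then let $h\to3$ and $T\to0$ jointly, after the thermodynamic limit. On the scale $T\log(1/T)$, the magnetization curve converges to an explicit piecewise linear function with a flat part. The plateau has width asymptotic to $(2\sqrt3/\pi)\,T\log(1/T)$ for every $n$. The proofs combine a chessboard estimate for triangular tilings with an expansion of the pressure beyond the harmonic approximation.

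*MSC:* Primary 82B20, 82B26; secondary 60K35.

*Keywords:* Frustrated magnets, magnetization plateau, order by disorder, reflection positivity, spin waves.

## 1. Introduction

A magnet is frustrated when its interactions cannot all be satisfied at once. Such systems often have families of ground states that are not related by symmetry. Thermal fluctuations may then favour some of these states, a mechanism called *order by disorder* (Villain et al., 1980; Henley, 1989). The standard example is the triangular antiferromagnet in a field, which serves as a model for compounds such as $\mathrm{RbFe(MoO_4)_2}$; see Seabra et al. (2011) and the references there.

In this model, each site $x$ of the triangular lattice carries a spin $S_x$ in the unit sphere $\mathbb S^{n-1}$ of $\mathbb R^n$, and the energy is

$$
\sum_{\langle x,x'\rangle}S_x\cdot S_{x'}-h\sum_x S_x\cdot e. \tag{1.1}
$$

The first sum runs over nearest neighbours, and $e$ is a fixed unit vector. At zero temperature the magnetization equals $h/9$ up to the saturation field $h=9$, so there is no plateau.

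A very different picture is expected at small positive temperature. Kawamura (1984) and Lee et al. (1984) for $n=2$, and Kawamura and Miyashita (1985) for $n=3$, argued from spin-wave calculations and simulations that the three sublattices become inequivalent. The spins should form a coplanar "Y" for $h<3$, a collinear "up-up-down" pattern near $h=3$, and a coplanar "V" for $h>3$. The collinear pattern should persist over an interval of fields, on which the magnetization stays near $1/3$. Korshunov (1986) analysed the XY phase diagram further, and Chubukov and Golosov (1991) treated the quantum analogue. Large simulations by Gvozdikova, Melchy and Zhitomirsky (2011) and Seabra et al. (2011) support the picture. The latter describe the plateau boundaries as approximately linear in $T$.

On the mathematical side, order by disorder for continuous spins was established by Biskup, Chayes and Kivelson (2004) for a square-lattice antiferromagnet, and by Biskup, Chayes and Nussinov (2005) for an orbital model; see Biskup (2009) for a survey. Their method combines harmonic approximations with the chessboard estimates of Fröhlich et al. (1978, 1980).

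These works leave three gaps. (i) The theorems just quoted use reflections of hypercubic lattices, and we know of no proof of long-range order for (1.1). (ii) They detect differences of order one in the pressure, whereas the plateau is decided by anharmonic terms that vanish as $T\to0$. (iii) The position and width of the plateau are known only from simulations and non-rigorous arguments. This paper addresses all three.

Section 2 sets up the notation and minimizes the spin-wave free energy. Section 3 establishes long-range order at all fields below saturation. Section 4 derives the scaling limit of the magnetization curve, and Section 5 compares it with published simulations. Section 6 summarizes the results and says what remains open. The appendix contains all proofs.

## 2. Ground state selection

We identify the lattice with $\mathbb Z^2$, the neighbours of the origin being $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Reflections refer to the usual equilateral embedding. The *colour* of $x$ is $c(x)=x_1-x_2\bmod 3$, and $\Gamma$ is the group of colour-preserving translations.

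Every elementary triangle $\Delta$ has one site of each colour. For a field $\psi$, we write $\psi(\Delta)=(\psi_0,\psi_1,\psi_2)$ for its values on $\Delta$, ordered by colour, and $\psi_\Delta$ for their sum. Distances between triples are measured by $d(s,s')=\max_a|s_a-s'_a|$. Throughout,

$$
\beta=1/T,\qquad m=h/3,\qquad \nu=n-1 .
$$

Up to an additive constant, (1.1) equals

$$
H=\frac14\sum_\Delta|S_\Delta-me|^2 . \tag{2.1}
$$

The a priori law of each spin is uniform, and $\omega$ denotes the area of $\mathbb S^{n-1}$. Let $Z_L$ be the partition function of (2.1) on the torus $(\mathbb Z/L\mathbb Z)^2$, where $L$ is a multiple of $3$. With $N=L^2$, the pressure is $p=p(\beta,m)=\lim N^{-1}\log Z_L$.

A Gibbs measure is called *periodic* if it is $\Gamma$-invariant, and *ergodic* if it is also $\Gamma$-ergodic. We use three standard facts on bounded, periodic, finite-range interactions (Georgii, 2011, Chapters 14–16). The pressure exists and depends neither on boundary conditions nor on the van Hove sequence. Ergodic Gibbs measures exist. Periodic Gibbs measures are tangent to the pressure.

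For $m\in(0,3)$, the ground states are the configurations $S_x=s_{c(x)}$ with $s_0+s_1+s_2=me$. For each colour $a$, let $\mathcal S^a_m$ be the set of those triples for which

- $s_a=-e$, if $m\le1$ (the Y states);
- the two spins other than $s_a$ coincide, if $m\ge1$ (the V states).

At $m=1$, both definitions give the up-up-down state. We put $\mathcal S_m=\bigcup_a\mathcal S_m^a$. On $\mathcal S^a_m$, the spin $s_a$ has $e$-component $\alpha_-$ and the other two spins have $e$-component $\alpha_+>\alpha_-$, where

$$
(\alpha_-,\alpha_+)=\Big(-1,\frac{1+m}2\Big)\ \text{ if } m\le1,
\qquad
(\alpha_-,\alpha_+)=\Big(\frac{m^2-3}{2m},\frac{m^2+3}{4m}\Big)\ \text{ if } m\ge1. \tag{2.2}
$$

Let $J$ be the adjacency operator of the lattice plus three times the identity, so that

$$
\sum_\Delta|\psi_\Delta|^2=2\langle\psi,J\psi\rangle. \tag{2.3}
$$

Its symbol is $J(k)=|1+e^{ik_1}+e^{ik_2}|^2$, which vanishes only at $\pm K$, with $K=(2\pi/3,-2\pi/3)$. On Bloch waves $e^{ik\cdot x}\psi_{c(x)}$, the operator $J$ acts as the matrix

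$$
\mathbf J(k)=3I_3+jP+\bar jP^{-1},\qquad j=j(k)=e^{ik_1}+e^{i(k_2-k_1)}+e^{-ik_2},
$$

where $P$ is the cyclic shift. The eigenvalues of $\mathbf J(k)$ are $J(k)$ and $J(k\pm K)$.

Given any triple $s$ of unit vectors, let $A_s(k)$ be the compression of $\mathbf J(k)\otimes I_n$ to the tangent space $s_0^\perp\oplus s_1^\perp\oplus s_2^\perp$. The *spin-wave free energy* is $F=F_0$, where

$$
F_\kappa(s)=\frac16\int\log\det\big(A_s(k)+\kappa I\big)\,dk,\qquad\kappa\ge0,
$$

and $dk$ is the uniform probability measure on $[0,2\pi)^2$.

**Theorem 2.1.** *Fix $n\ge2$. The function $F$ is finite and continuous on $(\mathbb S^{n-1})^3$. For every $m\in(0,3)$, its minimizers among the triples with sum $me$ are exactly the elements of $\mathcal S_m$.*

This is the selection rule of the physics literature. We prove it because the next section needs the exact set of global minimizers. The proof involves no numerical integration.

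## 3. Long-range order

The harmonic approximation is not controlled by itself, since spin waves are massless and the volume diverges first. Its conclusion is nevertheless correct.

**Theorem 3.1.** *Fix $n\ge2$, a compact set $I\subset(0,3)$ and $\varepsilon>0$. There are $c,\beta_0>0$ such that the following holds for $\beta\ge\beta_0$ and $m\in I$.*

*(i) For every periodic Gibbs measure $\mu$ and all elementary triangles $\Delta,\Delta'$,*

$$
\mu\big[\text{for some } a,\ d(S(\Delta),\mathcal S^a_m)<\varepsilon\text{ and }d(S(\Delta'),\mathcal S^a_m)<\varepsilon\big]\ge1-e^{-c\beta^{1/10}} .
$$

*(ii) For every ergodic Gibbs measure $\mu$, there is a colour $a$ such that, for all $\Delta$,*

$$
\mu\big[d(S(\Delta),\mathcal S^a_m)<\varepsilon\big]\ge1-e^{-c\beta^{1/10}} .
$$

*Each of the three colours arises in this way.*

By (2.2), one sublattice is less magnetized than the other two. Translation invariance is therefore broken, and there are at least three ergodic Gibbs measures. Since the Gibbs measure is unique at high temperature, the model has a phase transition at every field $h\in(0,9)$. The order concerns the component along $e$, so it is compatible with the Mermin–Wagner theorem.

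The proof follows the scheme of Biskup, Chayes and Kivelson (2004), with one additional difficulty. The reflections available here are those in lattice lines, and on a torus with hexagonal symmetry such a mirror does not cut the torus in two. We therefore work with pressures, which allows a change of torus after each reflection.

Fix an integer $\ell$, and call *tiles* the closed elementary triangles of the lattice $\ell\mathbb Z^2$. The group $W$ generated by the reflections in their sides acts simply transitively on tiles and preserves colours. Its translation subgroup is $\ell\Gamma$.

A *tile event* $E$ is an event depending on the spins of one tile, transported by $W$ to an event $E(\tau)$ on each tile $\tau$. Let $R_M$ be the rhombus $[0,3M\ell]^2$, which consists of $|R_M|=18M^2$ tiles. Let $Z_{R_M}$ be its partition function with free boundary conditions, and $Z_{R_M}(E)$ the same integral restricted to $\bigcap_\tau E(\tau)$. Put

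$$
\mathfrak z(E)=\liminf_{M\to\infty}\big(Z_{R_M}(E)/Z_{R_M}\big)^{1/|R_M|}.
$$

**Proposition 3.1.** *For every periodic Gibbs measure $\mu$, tile events $E_1,\dots,E_k$ and distinct tiles $\tau_1,\dots,\tau_k$,*

$$
\mu\Big[\bigcap_iE_i(\tau_i)\Big]\le\prod_i\mathfrak z(E_i).
$$

Reflection arguments in triangular geometry go back to Fröhlich et al. (1980). For hypercubic lattices, related bounds on infinite-volume Gibbs measures appear in Biskup and Kotecký (2006) and Hadas and Peled (2022).

## 4. The magnetization plateau

At the level of Theorem 3.1, the collinear state occupies the single field $h=3$. To resolve the plateau, we consider the joint regime

$$
m=1+\theta v,\qquad v=v(T)=\frac{T\log(1/T)}{\sqrt3\,\pi},\qquad T\to0,
$$

with $\theta$ bounded. The scale $v$ is the variance of the transverse fluctuations of one spin.

Near the up-up-down state with colour $0$ pointing down, let $(\psi_0,\psi_1,\psi_2)\in(\mathbb R^\nu)^3$ be the transverse components of the spins on a triangle. To second order, $S_\Delta\cdot e-1$ equals

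$$
q(\psi)=\tfrac12\big(|\psi_0|^2-|\psi_1|^2-|\psi_2|^2\big).
$$

Let $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ be centred Gaussian, with $\mathrm{Cov}(\zeta_a,\zeta_a)=I_\nu$ and $\mathrm{Cov}(\zeta_a,\zeta_b)=-I_\nu/2$ for $a\ne b$. In particular $\sum_a\zeta_a=0$. Define

$$
V(\theta)=\min\Big\{\mathrm E\big[(q(\varphi+\zeta)-\theta)^2\big]:\ \varphi\in(\mathbb R^\nu)^3,\ \textstyle\sum_a\varphi_a=0\Big\}. \tag{4.1}
$$

Here $\varphi$ represents a slowly varying canting of the spins, and $\zeta$ represents the spin waves.

The minimum can be computed. On triples with zero sum, $q(\psi)=|\psi_+|^2-|\psi_-|^2$, where $\psi_\pm=(\psi_1\pm\psi_2)/2$. The vectors $\zeta_+$ and $\zeta_-$ are independent, with covariances $I_\nu/4$ and $3I_\nu/4$. With $\rho_\pm=|\varphi_\pm|^2$, the expectation in (4.1) is therefore

$$
\Big(\rho_+-\rho_--\frac\nu2-\theta\Big)^2+\rho_++3\rho_-+\frac{5\nu}4 . \tag{4.2}
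$$

Put $\theta_-=-(n+2)/2$ and $\theta_+=-(n-2)/2$. The minimum is attained at $\rho_+=(\theta-\theta_+)_+$ and $\rho_-=(\theta_--\theta)_+$, so

$$
V(\theta)=\frac{5\nu}4+\Big(\theta+\frac\nu2\Big)^2-(\theta-\theta_+)_+^2-(\theta_--\theta)_+^2 . \tag{4.3}
$$

The optimal canting is of Y type for $\theta<\theta_-$ and of V type for $\theta>\theta_+$. It vanishes in between. The next result shows that this finite-dimensional problem governs the pressure.

**Theorem 4.1.** *Fix $n\ge2$, and let*

$$
p_G(\beta)=\frac\nu2\int\log\frac{2\pi}{\beta J(k)+1}\,dk-\log\omega .
$$

*Then, as $T\to0$ and uniformly for $\theta$ in compact sets,*

$$
p(\beta,1+\theta v)=p_G(\beta)-\frac{\beta v^2}2\big(V(\theta)+o(1)\big).
$$

The correction has order $T\log^2(1/T)$. Infrared logarithms are familiar from perturbative treatments of two-dimensional order by disorder (see, e.g., Khatua, Gingras and Rau, 2023), and the scale $v$ may well have been anticipated heuristically. Theorem 4.1 is non-perturbative and makes no assumption on the state of the system.

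The magnetization of a periodic Gibbs measure is $M(\mu)=\frac13\mu(S_\Delta\cdot e)$.

**Theorem 4.2.** *Fix $n\ge2$. As $T\to0$, uniformly for $\theta$ in compact sets and over all periodic Gibbs measures $\mu$ at field $h=3(1+\theta v)$,*

$$
\frac{3M(\mu)-1}{v}\longrightarrow-\frac{n-1}2+(\theta-\theta_+)_+-(\theta_--\theta)_+ .
$$

In the scaling limit, the magnetization is thus constant between the fields

$$
h_-=3-\frac{\sqrt3\,(n+2)}{2\pi}\,T\log\frac1T
\qquad\text{and}\qquad
h_+=3-\frac{\sqrt3\,(n-2)}{2\pi}\,T\log\frac1T . \tag{4.4}
$$

It has the zero-temperature slope $1/9$ on both sides. The width $h_+-h_-=(2\sqrt3/\pi)\,T\log(1/T)$ does not depend on $n$, and it is not linear in $T$. The height of the plateau is $1/3-(n-1)v/6+o(v)$. For Heisenberg spins, the plateau lies entirely below $h=3$ at low enough temperature.

## 5. Comparison with simulations

For $n=3$, formula (4.4) says that the lower edge moves away from $h=3$ five times faster than the upper edge. This agrees qualitatively with Seabra et al. (2011), who find that the lower boundary slopes downwards while the upper one depends weakly on $T$.

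At $T=0.05$, they locate the transitions at $h=2.633(3)$ and $h=3.010(3)$, whereas (4.4) gives $2.79$ and $2.96$. Close agreement cannot be expected there. Since $\log(1/T)\approx3$, terms of order $T$ are comparable with the leading ones. A numerical test of the constants would require much lower temperatures.

## 6. Wrap up

We have shown that the classical triangular antiferromagnet orders at low temperature in every field between zero and saturation, and that thermal fluctuations select the predicted Y, up-up-down and V states. We have also shown that a one-third plateau emerges on the scale $T\log(1/T)$, and computed its edges and height to leading order.

The plateau is obtained as a scaling limit. We do not prove that, at fixed $T$, its edges are Berezinskii–Kosterlitz–Thouless transitions, as simulations indicate for $n=3$. Nor do we determine the decay of transverse correlations. These questions remain open.

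## Appendix A. Proofs

The constants $c,C>0$ may change from line to line. Limits in the volume are always taken at fixed $T$. Besides the facts recalled in Section 2, we use two Gaussian inequalities.

- *Šidák (1967).* For a centred Gaussian vector $(g_i)$, one has $\mathrm P[|g_i|\le t_i\text{ for all }i]\ge\prod_i\mathrm P[|g_i|\le t_i]$.
- *Talagrand (1996).* Let $\gamma$ be a Gaussian measure whose precision matrix is at least $aI$. Every probability measure $\mu$ can be coupled with $\gamma$ so that the mean squared distance is at most $(2/a)\,\mathrm{Ent}(\mu|\gamma)$, where $\mathrm{Ent}$ denotes relative entropy.

### A.1. Proof of Theorem 2.1

Let $G=(s_a\cdot s_b)$ be the Gram matrix of $s$, with off-diagonal entries $y_0,y_1,y_2$. The orthogonal complement of the tangent space has an orthonormal basis consisting of the vectors $s_a$, each placed in slot $a$. Jacobi's identity for complementary minors gives, for almost every $k$,

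$$
\det A_s(k)=(\det\mathbf J)^n\det(\mathbf J^{-1}\circ G),
$$

where $\circ$ is the entrywise product.

Since $G$ is a correlation matrix, the eigenvalues of $\mathbf J^{-1}\circ G$ lie between the extreme eigenvalues of $\mathbf J^{-1}$. Hence $|\log\det A_s(k)|\le C(1+|\log\det\mathbf J(k)|)$, which is integrable. Finiteness and continuity of $F$ follow by dominated convergence.

The matrix $\mathbf J^{-1}$ is a positive multiple of $I_3+wP+\bar wP^{-1}$, where

$$
w=\frac{\bar j^2-3j}{9-|j|^2}.
$$

For almost every $k$ we have $0<|w|<1$. With $Q=y_0^2+y_1^2+y_2^2$, it follows that $F$ equals, up to an additive constant,

$$
\Phi(G)=\frac16\int\log\big(1-|w|^2Q+2\,\mathrm{Re}(w^3)\,y_0y_1y_2\big)\,dk .
$$

The function $\Phi$ is defined on all $3\times3$ correlation matrices. It is strictly concave, because $\log\det$ is strictly concave and $G\mapsto\mathbf J^{-1}\circ G$ is linear and injective.

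The Gram matrices of ground states belong to the compact convex set of correlation matrices with $y_0+y_1+y_2=\sigma:=(m^2-3)/2$. A nonsingular element of this set is a proper convex combination of two singular ones. All minimizers of $\Phi$ on the set are therefore singular.

If $\det G=0$, then $2y_0y_1y_2=Q-1$, and the argument of the logarithm becomes

$$
1-\mathrm{Re}\,w^3-\big(|w|^2-\mathrm{Re}\,w^3\big)Q .
$$

This is strictly decreasing in $Q$. It remains to maximize $Q$ among singular matrices. For such matrices,

$$
\Pi(t):=\prod_a(t-y_a)=t^3-\sigma t^2+\frac{\sigma^2}2t+\frac12-\frac Q2(t+1).
$$

The triples in $\mathcal S_m$ are coplanar. Let $Q^*$ and $\Pi^*$ be their values of $Q$ and $\Pi$, so that $\Pi=\Pi^*-(Q-Q^*)(t+1)/2$. Suppose that $Q>Q^*$.

If $m\ge1$, then $\Pi^*(1)=0$, so $\Pi(1)<0$. This is impossible, since $y_a\le1$ for all $a$.

If $m<1$, then $\Pi^*(t)=(t+\alpha_+)^2(t-y^*)$, where $y^*=2\alpha_+^2-1>-\alpha_+$. Thus $\Pi<0$ on $[-1,y^*]$, and all three roots of $\Pi$ exceed $y^*$. This gives $\sigma>3y^*>y^*-2\alpha_+=\sigma$, a contradiction.

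Hence $Q\le Q^*$. Equality forces $\Pi=\Pi^*$, which determines $G$ up to a permutation of the colours. A triple with sum $me$ is determined by $G$ up to an orthogonal map fixing $e$. The minimizers are thus exactly the elements of $\mathcal S_m$. $\square$

### A.2. Proof of Proposition 3.1

Fix $\delta\in(0,1)$. Put $f_0=1$, and $f_i=\mathbf 1_{E_i}+\delta\mathbf 1_{E_i^c}$ for $1\le i\le k$. An *assignment* $\mathfrak a$ gives each tile a label in $\{0,\dots,k\}$. It defines a model in which the tile $\tau$ has weight $f_{\mathfrak a(\tau)}(\tau)e^{-\beta H_\tau}$, where $H_\tau$ is the part of (2.1) coming from the triangles in $\tau$. These weights are at most one and bounded away from zero.

Let $\pi_i$ be the pressure per tile of the constant assignment $i$. Place copies of $R_M$ with period $(3M+3)\ell$, and discard the weights of all other tiles. This bounds $\pi_i$ from above in terms of the partition function of $R_M$. Letting $\delta\to0$ and then $M\to\infty$, we get

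$$
\limsup_{\delta\to0}e^{\pi_i-\pi_0}\le\mathfrak z(E_i). \tag{A.1}
$$

Now divide each weight with label $i$ by $e^{\pi_i}$. For an assignment that is periodic under a finite-index subgroup of $\ell\Gamma$, let $\mathcal P(\mathfrak a)$ be the resulting pressure per tile. It vanishes for constant assignments. The first two steps show that

$$
\mathcal P(\mathfrak a)\le0\quad\text{for every periodic }\mathfrak a. \tag{A.2}
$$

*Step 1: one direction.* The lines in one of the three directions of the tiling cut the plane into strips. For a strip $B$, let $\mathfrak a^B$ be obtained by reflecting $\mathfrak a|_B$ repeatedly across these lines. We claim that $\mathcal P(\mathfrak a)\le\max_B\mathcal P(\mathfrak a^B)$.

Take a large rectangular torus with one side parallel to the strips, compatible with the periods of $\mathfrak a$, and made of $2b$ strips. Integrating out the interior spins of the $i$th strip gives a bounded kernel $\mathcal K_i$ between the spins on its two boundary lines. Hölder's inequality for Schatten norms yields

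$$
\mathrm{Tr}(\mathcal K_1\cdots\mathcal K_{2b})\le\prod_{i=1}^{2b}\big(\mathrm{Tr}(\mathcal K_i\mathcal K_i^*)^b\big)^{1/2b}.
$$

The trace on the left is the partition function of $\mathfrak a$. Those on the right are the partition functions of the assignments $\mathfrak a^B$, of which there are finitely many up to translation. The claim follows by letting the torus grow.

*Step 2: iteration.* Under $\mathfrak a^B$, the label of a tile depends only on the coordinate of its centre along $B$. Let $\dots,b_1,b_2,b_3,\dots$ be the sequence of labels in $B$.

Follow a strip $B'$ in another direction. Every second side that we cross is parallel to $B$, and crossing it leaves that coordinate unchanged. Each of the other crossings moves the coordinate by one step, always the same way. The labels along $B'$ are therefore $\dots,b_1,b_1,b_2,b_2,b_3,b_3,\dots$

Apply Step 1 a total of $t+1$ times, changing direction each time. We obtain a periodic assignment $\mathfrak a_t$ with $\mathcal P(\mathfrak a)\le\mathcal P(\mathfrak a_t)$, which is constant on parallel bands that are at least $2^t$ tiles wide. Removing the weights along the band boundaries decouples the bands and changes the pressure by $O(2^{-t})$. Since constant assignments have zero pressure, $\limsup_t\mathcal P(\mathfrak a_t)\le0$. This proves (A.2).

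*Step 3: Gibbs measures.* Any assignment on $R_M$ extends periodically. Changing boundary conditions costs a factor at most $e^{CM}$, with $C$ independent of $M$ and of the assignment. So (A.2) and the DLR equations give

$$
\mu\Big(\prod_{\tau\subset R_M}f_{\mathfrak a(\tau)}(\tau)\Big)\le e^{CM}\prod_{\tau\subset R_M}e^{\pi_{\mathfrak a(\tau)}-\pi_0}.
$$

Let $A=\bigcap_iE_i(\tau_i)$ and $z=\prod_ie^{\pi_i-\pi_0}$. Choose $b\ge cM^2$ translates $A_1,\dots,A_b$ of $A$ by vectors of $\ell\Gamma$, based on disjoint sets of tiles of $R_M$. For $t>0$, Jensen's inequality and an expansion of the product give

$$
(1+t)^{b\mu(A)}\le\mu\Big(\prod_{i=1}^b(1+t\mathbf 1_{A_i})\Big)\le e^{CM}(1+tz)^b .
$$

Letting $M\to\infty$ and then $t\to0$ shows that $\mu(A)\le z$. We conclude by (A.1). $\square$

### A.3. Proof of Theorem 3.1

Two lemmas are needed. Set

$$
\ell=\lceil\beta^{1/20}\rceil,\qquad\eta=\beta^{-1/2}\ell\log\beta,\qquad\rho=\beta^{-7/20},
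$$

so that $\ell\eta=o(\rho)$ and $\beta\rho^3\to0$. Let $F^*(m)$ be the value of $F$ on $\mathcal S_m$, which is continuous in $m$. Let $p(s)$ be the pressure of the model restricted to $|S_x-s_{c(x)}|\le\rho$ for all $x$, and put $p_H=\frac\nu2\log(2\pi T)-\log\omega$.

**Lemma A.1.** *As $\beta\to\infty$, uniformly in $m\in I$:*

*(i) $p(s)\le p_H-F(s)+o(1)$, uniformly over triples with $|s_0+s_1+s_2-me|\le2\rho$;*

*(ii) $p\ge p_H-F^*(m)-o(1)$.*

*Proof.* Write $S_x=t_x+(1-|t_x|^2)^{1/2}s_{c(x)}$, with $t_x\perp s_{c(x)}$ and $|t_x|\le\rho$. The a priori measure is $\omega^{-1}(1+O(\rho^2))\,dt_x$. With $b=s_0+s_1+s_2-me$,

$$
|S_\Delta-me|^2=|b+t_\Delta|^2+O(\rho^3).
$$

By (2.3) and the Bloch decomposition, for every $\kappa>0$,

$$
\lim_{L\to\infty}\frac1N\log\Big(\omega^{-N}\int e^{-\frac\beta4\sum_\Delta|t_\Delta|^2-\frac{\beta\kappa}2\sum_x|t_x|^2}\,dt\Big)=p_H-F_\kappa(s). \tag{A.3}
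$$

(i) Insert the mass term with $\kappa=\beta^{-1/2}$, at a cost of at most $\beta\kappa\rho^2=o(1)$ per site, and drop the constraint. The exponent is then minus a nonnegative quadratic function whose Hessian does not depend on $b$. The integral is therefore largest for $b=0$. Now use (A.3) and $F_\kappa\ge F$.

(ii) Take $s\in\mathcal S_m$, so that $b=0$, and fix $\kappa>0$. Inserting the mass term decreases the integral. Restrict each coordinate of each $t_x$ to $[-\rho/\sqrt\nu,\rho/\sqrt\nu]$. Under the Gaussian measure in (A.3), the coordinates have variance at most $1/(\beta\kappa)=o(\rho^2)$. By Šidák's inequality, the restriction costs $o(1)$ per site. Thus $p\ge p_H-F_\kappa(s)-o(1)$. Finally, $F_\kappa\downarrow F$ uniformly as $\kappa\downarrow0$, by Theorem 2.1 and Dini's theorem. $\square$

We may assume that $2\varepsilon<\min_I(\alpha_+-\alpha_-)$. Call a tile *good of type $a$* if $d(S(\Delta),\mathcal S_m^a)<\varepsilon$ for every $\Delta$ in it. Call it *bad* if it is good of no type.

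Good tiles that share a side have the same type. Indeed, suppose their types are $a\ne b$. A lattice edge on the common side contains a site of colour $a$ or $b$. The $e$-component of the spin there would be within $\varepsilon$ of both $\alpha_-$ and $\alpha_+$, which is impossible.

**Lemma A.2.** *For large $\beta$ and all $m\in I$, the event that a tile is bad is covered by finitely many tile events $E$ with $\sum_E\mathfrak z(E)\le e^{-c\beta^{1/10}}$.*

*Proof.* Let $E_{\rm high}$ be the event that $|S_\Delta-me|>\eta$ for some $\Delta$ in the tile. There are $\ell^2/2$ sites per tile, and $p\ge-C\log\beta$ by Lemma A.1(ii). Hence

$$
\log\mathfrak z(E_{\rm high})\le-\beta\eta^2/4+C\ell^2\log\beta\le-\ell^2 .
$$

Outside $E_{\rm high}$, adjacent triangles satisfy $d(S(\Delta),S(\Delta'))\le2\eta$, because they share two spins. All triples in the tile are then within $4\ell\eta\le\rho/2$ of each other.

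Fix a $\rho/2$-net of $(\mathbb S^{n-1})^3$ with at most $\beta^C$ points. Outside $E_{\rm high}$, the event

$$
E_s=\{|S_x-s_{c(x)}|\le\rho\text{ for all }x\text{ in the tile}\}
$$

holds for some net point $s$ with $|s_0+s_1+s_2-me|\le2\rho$. If the tile is bad, then also $d(s,\mathcal S_m)\ge\varepsilon/2$.

By Theorem 2.1 and compactness, all such $s$ satisfy $F(s)\ge F^*(m)+c$ for large $\beta$, uniformly in $m\in I$. The constraints defining $E_s$ act site by site, so free and periodic boundary conditions give the same pressure. Lemma A.1 then yields

$$
\log\mathfrak z(E_s)=\frac{\ell^2}2\big(p(s)-p\big)\le-c\ell^2 .
$$

Summing over the net completes the proof. $\square$

*Proof of Theorem 3.1.* By Proposition 3.1 and Lemma A.2, any $k$ given tiles are all bad with probability at most $e^{-ck\beta^{1/10}}$. Call a set of tiles *connected* if it is connected through shared vertices. For large $\beta$, there is almost surely no infinite connected set of bad tiles.

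Let $\tau\supset\Delta$ and $\tau'\supset\Delta'$ be tiles. If they are not both good of the same type, then no chain of good tiles with shared sides joins them. By planar duality, a finite connected set of bad tiles then contains or surrounds one of them. There are at most $C^k$ such sets with $k$ tiles. Summing over $k$ proves (i), after decreasing $c$.

For (ii), let $\delta=e^{-c\beta^{1/10}}$ and $A_a(\Delta)=\{d(S(\Delta),\mathcal S^a_m)<\varepsilon\}$. Fix $\Delta$ and put $P_a=\mu(A_a(\Delta))$. These three events are disjoint. By (i), we have $\sum_aP_a\ge1-\delta$ and $\mu(A_a(\Delta)\setminus A_a(\Delta'))\le\delta$ for all $\Delta'$.

Averaging over the $\Gamma$-translates $\Delta'$ of $\Delta$ and using ergodicity gives $P_a(1-P_a)\le\delta$. The largest $P_a$ is at least $1/4$, hence at least $1-4\delta$. For this colour, $\mu(A_a(\Delta'))\ge1-5\delta$ for every $\Delta'$. Finally, translation by $(1,0)$ preserves the set of ergodic Gibbs measures and permutes the colours cyclically. $\square$

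### A.4. Proof of Theorem 4.1

Here $m=1+\theta v$, with $\theta$ in a fixed compact set, and $\lambda=\log(1/T)$. Thus $v\asymp T\lambda$ and $\beta v^2\asymp T\lambda^2$.

Let $\sigma_x=-1$ if $c(x)=0$, and $\sigma_x=1$ otherwise. For $r\le1/2$, consider on the torus the configurations

$$
S_x=\psi_x+\sigma_xf(\psi_x)e,\qquad f(u)=\sqrt{1-|u|^2},\qquad\psi_x\in e^\perp\cong\mathbb R^\nu,
$$

with $\psi$ in $\Omega_r=\{|\psi_x|\le r\text{ for all }x\}$. Let $Z_{L,r}$ be their contribution to $Z_L$, and $p_r$ the corresponding pressure. By (2.3),

$$
\beta H=\frac\beta2\langle\psi,J\psi\rangle+U,\qquad U=\frac\beta4\sum_\Delta(X_\Delta-\theta v)^2,
$$

where

$$
X_\Delta=f(\psi_1)+f(\psi_2)-f(\psi_0)-1=q(\psi(\Delta))+O(|\psi(\Delta)|^4).
$$

Let $\gamma$ be the centred Gaussian measure with precision $(\beta J+1)\otimes I_\nu$. The a priori measure is $\omega^{-1}d\psi_x/f(\psi_x)$. Hence

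$$
p_r=p_G+\lim_{L\to\infty}\frac1N\log\gamma\big(\mathbf 1_{\Omega_r}e^{-U+R}\big), \tag{A.4}
$$

where $R=\sum_x\big(\frac12|\psi_x|^2-\log f(\psi_x)\big)$. On $\Omega_r$, we have $0\le R\le2\|\psi\|^2$, with $\|\psi\|^2=\sum_x|\psi_x|^2$.

The proof rests on four lemmas. The first reduces the problem to (A.4).

**Lemma A.3.** *For fixed $r\in(0,1/2]$, we have $p_r\le p\le p_r+o(T)$.*

*Proof.* The first inequality is clear. For the second, take $\varepsilon\le r/2$ in Section A.3. Applying Proposition 3.1 and Lemma A.2 to a single tile gives

$$
\mathfrak z(\text{good})\ge1-e^{-c\beta^{1/10}}.
$$

If all tiles of $R_M$ are good, they have the same type. As $m\to1$, the set $\mathcal S^a_m$ shrinks to the up-up-down state of type $a$. For small $T$, every spin is thus within $r$ of that state. The three types have the same pressure, so $\log\mathfrak z(\text{good})\le\frac{\ell^2}2(p_r-p)$. $\square$

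For $\kappa\ge0$, let $\psi^>$ be the projection of $\psi$ on the Fourier modes with $J(k)\ge\kappa$, and let $\psi^<=\psi-\psi^>$.

**Lemma A.4.** *Let $\kappa=0$ or $\kappa=T\lambda^4$, and let $L\ge L_0(T)$ with $L_0(T)$ large enough. Under $\gamma$, the covariance matrix of $\psi^>(\Delta)/\sqrt v$ converges to that of $\zeta$ as $T\to0$, uniformly in $\Delta$.*

*Proof.* The $\nu$ components are independent. As $L\to\infty$, the covariance of one component between the sites $0$ and $x$ tends to

$$
T\int_{J\ge\kappa}\frac{\cos(k\cdot x)}{J(k)+T}\,dk .
$$

We have $J(\pm K+k)=k_1^2-k_1k_2+k_2^2+O(|k|^3)$. The ellipse $\{k_1^2-k_1k_2+k_2^2\le t\}$ has area $2\pi t/\sqrt3$. For $x=0$ or $x$ a neighbour of $0$, the covariance is therefore

$$
\frac{T\cos(K\cdot x)}{\sqrt3\,\pi}\log\frac1{\kappa+T}+O(T)=v\cos(K\cdot x)+o(v).
$$

For neighbours, $\cos(K\cdot x)=-1/2$. $\square$

For a probability measure $\mu$ on $\Omega_r$, put $\mathcal F(\mu)=\mathrm{Ent}(\mu|\gamma)+\mu(U)$. The next lemma makes the term $R$ negligible. It expresses the fact that canting the spins costs entropy on many length scales.

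**Lemma A.5.** *For every $\varepsilon>0$, there are $r>0$ and an integer $\ell_0$ with the following property. If $T$ is small and $\ell_0$ divides $L$, then every probability measure $\mu$ on $\Omega_r$ satisfies*

$$
\mu(\|\psi\|^2)\le\varepsilon\,\mathcal F(\mu)+10\nu TN .
$$

*Proof.* Fix $D>0$ and $b\in\{1,2\}$. On each triangle, put $u^b_\Delta=\psi_0+\psi_b$. We first show that, for a suitable $r$,

$$
\gamma\Big(\mathbf 1_{\Omega_r}\exp\Big\{-U+\frac D8\sum_\Delta|u^b_\Delta|^2\Big\}\Big)\le1. \tag{A.5}
$$

The lattice is recurrent. Hence, for each $\Delta$, there is a finitely supported function $g$ that equals $1$ on $\Delta$ and whose squared increments over the edges sum to at most $1/(2D)$. The diameter of its support can be bounded independently of $\Delta$.

Let $\chi^\Delta$ equal $g$ on colour $b$, $-g$ on colour $0$, and zero on the remaining colour. By (2.3), $\langle\chi^\Delta,J\chi^\Delta\rangle\le1/(2D)$. For small $T$, therefore,

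$$
\langle\chi^\Delta,(\beta J+1)\chi^\Delta\rangle\le\beta/D .
$$

Split the triangles into $B=2\ell_0^2$ classes modulo $\ell_0\mathbb Z^2$. Take $\ell_0$ to be a multiple of $3$, so large that the supports of the functions $g$ within a class are neither overlapping nor adjacent. Choose $r\le1/2$ with $2BDr^2\le1$.

Within a class, the functions $\chi^\Delta$ are orthogonal for the precision form. Under $\gamma$, we may thus write

$$
\psi=\varphi+\sum_{\Delta\text{ in the class}}\chi^\Delta\xi^\Delta ,
$$

where $\varphi$ and the $\xi^\Delta$ are independent. Each $\xi^\Delta$ is an isotropic Gaussian vector of $\mathbb R^\nu$, with variance at least $TD$ per coordinate. Given $\varphi$, the triple $\psi(\Delta)$ depends only on $\xi^\Delta$, and $u=u^b_\Delta$ is fixed. We may assume that $0<|u|\le2r$, since otherwise the bound below is trivial.

Condition also on the components of $\xi^\Delta$ orthogonal to $u$, and call $t$ the remaining component. The constraints $|\psi_a|\le r$ on $\Delta$ confine $t$ to an interval. On this interval,

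$$
X_\Delta=f(\psi_b)-f(\psi_b-u)+\text{constant}.
$$

The Hessian of $f$ is at most $-I_\nu$ on the unit ball, so $dX_\Delta/dt\le-|u|$. It follows that $|X_\Delta-\theta v|\ge|u||t-t_0|$ on the interval, for some $t_0$. Consequently,

$$
\mathrm E\Big[\mathbf 1_{\{\max_a|\psi_a|\le r\}}e^{-\frac{B\beta}4(X_\Delta-\theta v)^2}\,\Big|\,\varphi\Big]\le\Big(1+\frac{BD|u|^2}2\Big)^{-1/2}\le e^{-BD|u|^2/8}.
$$

Multiplying these bounds over the triangles of a class, and applying Hölder's inequality to the $B$ classes, gives (A.5).

By (A.5) and the entropy inequality,

$$
\mu\Big(\sum_\Delta|u^b_\Delta|^2\Big)\le\frac8D\,\mathcal F(\mu).
$$

Similarly, $\gamma(e^{\beta\langle\psi,J\psi\rangle/4})\le2^{\nu N/2}$ and (2.3) yield

$$
\mu\Big(\sum_\Delta|\psi_\Delta|^2\Big)\le8T\big(\mathcal F(\mu)+\nu N\big).
$$

On each triangle, $\sum_a|\psi_a|^2\le5|u^1_\Delta|^2+5|u^2_\Delta|^2+7|\psi_\Delta|^2$, and each site belongs to six triangles. Thus

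$$
\mu(\|\psi\|^2)\le\Big(\frac{14}D+10T\Big)\mathcal F(\mu)+10\nu TN .
$$

It suffices to take $D=28/\varepsilon$. $\square$

The last lemma shows that the spin waves cannot be suppressed at the available entropy cost.

**Lemma A.6.** *Fix $C_0$. Let $L\ge L_0(T)$, and let $\mu$ be a probability measure on $\Omega_{1/2}$ with*

$$
\mathrm{Ent}(\mu|\gamma)\le C_0NT\lambda^2,\qquad\mu(\|\psi\|^2)\le C_0NT\lambda^2 .
$$

*Then $\mu(U)\ge\frac12N\beta v^2(V(\theta)-o(1))$ as $T\to0$, uniformly in $\mu$, $L$ and $\theta$.*

*Proof.* It is enough to argue along a sequence with $T\to0$ and $\theta\to\theta_\infty$. Take $\kappa=T\lambda^4$. Under $\gamma$, the fields $\psi^<$ and $\psi^>$ are independent, and the law $\gamma^>$ of $\psi^>$ has precision at least $\beta\kappa=\lambda^4$.

Now let $\psi$ have law $\mu$. By the chain rule, the conditional law of $\psi^>$ given $\psi^<$ has average relative entropy at most $\mathrm{Ent}(\mu|\gamma)$ with respect to $\gamma^>$. Apply Talagrand's inequality conditionally on $\psi^<$. This produces a field $\tilde\psi$ with law $\gamma^>$, *independent of $\psi^<$*, such that

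$$
\mathrm E\|\psi^>-\tilde\psi\|^2\le2C_0NT\lambda^{-2}.
$$

Moreover, by (2.3),

$$
\mathrm E\sum_\Delta|\psi^<_\Delta|^2\le2\kappa\,\mathrm E\|\psi\|^2\le2C_0NT^2\lambda^6 .
$$

Choose $\Delta$ uniformly among the $2N$ triangles, independently of everything else. Let $\sqrt v\,\varphi$ be the orthogonal projection of $\psi^<(\Delta)$ on the triples with zero sum, and let $\zeta_T=\tilde\psi(\Delta)/\sqrt v$. Then

$$
\psi(\Delta)=\sqrt v\,(\varphi+\zeta_T)+\varrho,\qquad\mathrm E|\varrho|^2\le CT\lambda^{-2},\qquad\mathrm E|\psi(\Delta)|^2\le CT\lambda^2 .
$$

It follows that

$$
X_\Delta-v\,q(\varphi+\zeta_T)=O\big(|\psi(\Delta)|^4+|\varrho||\psi(\Delta)|+|\varrho|^2\big)=O_{\rm P}(T)=o_{\rm P}(v).
$$

Given $\Delta$, the vector $\zeta_T$ is independent of $\varphi$. Its law does not depend on $\Delta$, by lattice symmetry. If $A_T\to\infty$ slowly enough, we obtain

$$
\frac{2\mu(U)}{N\beta v^2}=\mathrm E\Big(\frac{X_\Delta}v-\theta\Big)^2\ge\inf_{\phi}\mathrm E\min\big\{(q(\phi+\zeta_T)-\theta)^2,A_T\big\}-o(1),
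$$

where the infimum is over deterministic triples $\phi$ with zero sum.

Let $\phi_T$ be near-minimizers. After passing to a subsequence, either $\phi_T$ converges or $|\phi_T|\to\infty$. In the first case, Lemma A.4 and Fatou's lemma show that the lower limit is at least $V(\theta_\infty)$.

In the second case, write

$$
q(\phi_T+\zeta_T)=q(\phi_T)+\nabla q(\phi_T)\cdot\zeta_T+q(\zeta_T).
$$

The last term is tight. For $\phi$ with zero sum, the variance of $\nabla q(\phi)\cdot\zeta$ is $|\phi_+|^2+3|\phi_-|^2\ge c|\phi|^2$. By Lemma A.4, the middle term is therefore Gaussian with variance tending to infinity. Hence $|q(\phi_T+\zeta_T)-\theta|\to\infty$ in probability, and the expectation diverges. $\square$

*Proof of Theorem 4.1: upper bound.* Fix $\varepsilon\in(0,1/4)$, and take $r$ and $\ell_0$ from Lemma A.5. Let $L$ be a large multiple of $\ell_0$, and let $\mu$ be the probability measure proportional to $\mathbf 1_{\Omega_r}e^{-U+R}\gamma$. Then

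$$
\log\gamma\big(\mathbf 1_{\Omega_r}e^{-U+R}\big)=-\mathcal F(\mu)+\mu(R)\le-(1-2\varepsilon)\mathcal F(\mu)+20\nu TN .
$$

If $\mathcal F(\mu)\le\frac12N\beta v^2V(\theta)$, then Lemma A.5 shows that the hypotheses of Lemma A.6 hold. In all cases, therefore,

$$
\mathcal F(\mu)\ge\tfrac12N\beta v^2\big(V(\theta)-o(1)\big).
$$

Since $T=o(\beta v^2)$, Lemma A.3 and (A.4) give

$$
p\le p_G-(1-2\varepsilon)\frac{\beta v^2}2\big(V(\theta)-o(1)\big).
$$

As $\varepsilon$ is arbitrary, this is the required upper bound.

*Lower bound.* Let $\varphi$ attain the minimum in (4.1), and define $\bar\varphi_x=\sqrt v\,\varphi_{c(x)}$. Then $J\bar\varphi=0$ and $\|\bar\varphi\|^2=O(Nv)$. Let $\bar\gamma$ be the translate of $\gamma$ by $\bar\varphi$.

Let $\Omega'$ be the event that all coordinates of $\psi-\bar\varphi$ are at most $1/(4\sqrt\nu)$ in absolute value. For small $T$, it is contained in $\Omega_{1/2}$. Put $\mu=\bar\gamma(\,\cdot\,|\Omega')$. By Lemma A.4 with $\kappa=0$ and Šidák's inequality,

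$$
\mathrm{Ent}(\mu|\bar\gamma)=-\log\bar\gamma(\Omega')\le CNe^{-c/v}.
$$

We have $d\bar\gamma/d\gamma=\exp(\langle\bar\varphi,\psi\rangle-\|\bar\varphi\|^2/2)$, and $\mu$ is symmetric about $\bar\varphi$. Hence

$$
\mathrm{Ent}(\mu|\gamma)=\mathrm{Ent}(\mu|\bar\gamma)+\tfrac12\|\bar\varphi\|^2=O(Nv).
$$

Extend $X_\Delta$, and with it $U$, to all fields by first projecting each $\psi_x$ on the ball of radius $1/2$. The extension of $X_\Delta$ is bounded and Lipschitz, and it still equals $q(\psi(\Delta))+O(|\psi(\Delta)|^4)$. The precision of $\bar\gamma$ is at least the identity, so Talagrand's inequality gives

$$
\mu(U)\le\bar\gamma(U)+C\beta Ne^{-c/v}.
$$

Under $\bar\gamma$, the Gaussian triple $\psi(\Delta)/\sqrt v$ is asymptotically distributed as $\varphi+\zeta$, with convergence of all moments, by Lemma A.4. Thus $\bar\gamma(U)=\frac12N\beta v^2(V(\theta)+o(1))$.

Finally, $R\ge0$ and Jensen's inequality give

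$$
\log\gamma\big(\mathbf 1_{\Omega_{1/2}}e^{-U+R}\big)\ge-\mathrm{Ent}(\mu|\gamma)-\mu(U).
$$

Since $v=o(\beta v^2)$, the lower bound follows from $p\ge p_{1/2}$ and (A.4). $\square$

### A.5. Proof of Theorem 4.2

By (2.1), the function $m\mapsto p(\beta,m)+\beta m^2/2$ is convex. For every periodic Gibbs measure $\mu$, the number $3\beta M(\mu)$ is a subgradient of it. Hence

$$
\Psi_T(\theta)=\frac{p(\beta,1+\theta v)-p_G(\beta)}{\beta v^2}+\frac{\theta^2}2
$$

is convex, with subgradient $(3M(\mu)-1)/v$ at $\theta$.

By Theorem 4.1, $\Psi_T$ converges locally uniformly to $(\theta^2-V(\theta))/2$. By (4.3), this limit is continuously differentiable, with derivative

$$
-\frac\nu2+(\theta-\theta_+)_+-(\theta_--\theta)_+ .
$$

When convex functions converge to a continuously differentiable limit, their subgradients converge to its derivative, uniformly on compact sets. This proves the theorem. $\square$

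## References

Biskup, M. (2009). Reflection positivity and phase transitions in lattice spin models. In *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Math. **1970**, 1–86. Springer.

Biskup, M., Chayes, L. and Kivelson, S. A. (2004). Order by disorder, without order, in a two-dimensional spin system with O(2) symmetry. *Ann. Henri Poincaré* **5**, 1181–1205.

Biskup, M., Chayes, L. and Nussinov, Z. (2005). Orbital ordering in transition-metal compounds: I. The 120-degree model. *Comm. Math. Phys.* **255**, 253–292.

Biskup, M. and Kotecký, R. (2006). Forbidden gap argument for phase transitions proved by means of chessboard estimates. *Comm. Math. Phys.* **264**, 631–656.

Chubukov, A. V. and Golosov, D. I. (1991). Quantum theory of an antiferromagnet on a triangular lattice in a magnetic field. *J. Phys.: Condens. Matter* **3**, 69–82.

Fröhlich, J., Israel, R., Lieb, E. H. and Simon, B. (1978, 1980). Phase transitions and reflection positivity, I and II. *Comm. Math. Phys.* **62**, 1–34; *J. Stat. Phys.* **22**, 297–347.

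Georgii, H.-O. (2011). *Gibbs Measures and Phase Transitions*, 2nd ed. De Gruyter.

Gvozdikova, M. V., Melchy, P.-E. and Zhitomirsky, M. E. (2011). Magnetic phase diagrams of classical triangular and kagome antiferromagnets. *J. Phys.: Condens. Matter* **23**, 164209.

Hadas, D. and Peled, R. (2022). Columnar order in random packings of 2×2 squares on the square lattice. arXiv preprint.

Henley, C. L. (1989). Ordering due to disorder in a frustrated vector antiferromagnet. *Phys. Rev. Lett.* **62**, 2056–2059.

Kawamura, H. (1984). Spin-wave analysis of the antiferromagnetic plane rotator model on the triangular lattice: symmetry breaking in a magnetic field. *J. Phys. Soc. Japan* **53**, 2452–2455.

Kawamura, H. and Miyashita, S. (1985). Phase transition of the Heisenberg antiferromagnet on the triangular lattice in a magnetic field. *J. Phys. Soc. Japan* **54**, 4530–4538.

Khatua, S., Gingras, M. J. P. and Rau, J. G. (2023). Pseudo-Goldstone modes and dynamical gap generation from order by thermal disorder. *Phys. Rev. Lett.* **130**, 266702.

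Korshunov, S. E. (1986). Phase diagram of the antiferromagnetic XY model with a triangular lattice in an external magnetic field. *J. Phys. C* **19**, 5927–5935.

Lee, D. H., Joannopoulos, J. D., Negele, J. W. and Landau, D. P. (1984). Discrete-symmetry breaking and novel critical phenomena in an antiferromagnetic planar (XY) model in two dimensions. *Phys. Rev. Lett.* **52**, 433–436.

Seabra, L., Momoi, T., Sindzingre, P. and Shannon, N. (2011). Phase diagram of the classical Heisenberg antiferromagnet on a triangular lattice in an applied magnetic field. *Phys. Rev. B* **84**, 214418.

Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62**, 626–633.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* **6**, 587–600.

Villain, J., Bidaux, R., Carton, J.-P. and Conte, R. (1980). Order as an effect of disorder. *J. Physique* **41**, 1263–1272.
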